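\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\ta}{\tilde a}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
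\allowdisplaybreaks

\begin{document}

\title[Instability of a uniform magnetic field]{Sobolev instability of a uniform
magnetic field for the MHD equations in the plane with only magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform magnetic field stabilizes a planar conducting fluid that has viscosity
but no resistivity. If the fluid has resistivity but no viscosity, the linearized
spectrum is the same, and nonlinear stability in $H^s(\R^2)$ has been an open
problem for $s>1$. We show that the answer is negative for every $s>1$, so that
the known stability in $H^1$ is sharp. A loss of derivatives does not help: there
are smooth, compactly supported perturbations that tend to zero in every $H^s$
and whose solutions become arbitrarily large in $H^{5/2}$. Data of size $\e$ are
amplified by any prescribed factor at a time of order $\e^{-4}$. In the opposite
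direction, we prove global existence and decay for small smooth perturbations
that are localized and have one reflection symmetry; the localization cannot be
dropped. The instability is proved by following a sheared wave. The main tool is
a Lyapunov functional for the difference of an exact and an approximate solution,
modeled on that of Misio{\l}ek, Wu and Yu for the Oldroyd--B system. Its cross
term compares the two velocities along displaced magnetic lines and replaces the
shear rate by its square in Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in magnetohydrodynamics (MHD) is how far a background magnetic
field can make up for a missing dissipation. For an incompressible fluid in $\R^2$
with velocity $u$, total pressure $p$ and magnetic field $e_1+b$, where
$e_1=(1,0)$, the equations are
\begin{equation}\label{eq:general}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\p_1b+b\cdot\nabla b,\\
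\p_tb+u\cdot\nabla b=\mu\Delta b+\p_1u+b\cdot\nabla u,\\
\dv u=\dv b=0,
\end{cases}
\end{equation}
with viscosity $\nu\ge0$ and resistivity $\mu\ge0$. When $\nu=\mu=0$, small
localized perturbations are global by the theorem of Bardos, Sulem and Sulem
\cite{BSS}. When $\nu>0$ and $\mu=0$, global small solutions were constructed by
Lin, Xu and Zhang \cite{LXZ} and by Ren, Wu, Xiang and Zhang \cite{RWXZ}. Ding,
Pan and Zhu later showed that smallness in $H^2$ alone is enough; see the account
of Wu, Yan, Zhu and Zhu \cite{WYZZ}, who prove stability on $\R^2$ with only
horizontal dissipation.

\medskip
This paper is about the remaining case $\nu=0$, $\mu>0$, which describes a
conducting fluid whose viscosity is negligible compared with its resistivity.
After a rescaling the system reads
\begin{equation}\label{eq:MHD}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=\p_1b+b\cdot\nabla b,\qquad x\in\R^2,\ t>0,\\
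\p_tb+u\cdot\nabla b=\Delta b+\p_1u+b\cdot\nabla u,\\
\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
There is a good reason to expect stability here as well. At the linear level both
unknowns solve the damped wave equation
\begin{equation}\label{eq:wave}
\p_t^2v-\Delta\p_tv-\p_1^2v=0,
\end{equation}
exactly as they do when $\nu=1$ and $\mu=0$. The Fourier mode $\xi$ decays at a
rate comparable to $\min\{|\xi|^2,\xi_1^2/|\xi|^2\}$, so the magnetic diffusion is
passed on to $\p_1u$.

Whether this damping makes the zero solution of \eqref{eq:MHD} stable in
$H^s(\R^2)$ has remained open; see the discussions in \cite{BLW,JW,WuZhao}. On the
torus, global small solutions were obtained by Zhou and Zhu \cite{ZZ} under
symmetry assumptions, by Wei and Zhang \cite{WZ} without a background field, and
by Zhai \cite{Zhai} for Diophantine background fields. These arguments use
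Poincar\'e-type inequalities. On $\R^2$, Boardman, Lin and Wu \cite{BLW} proved
stability after adding a damping term to one component of the velocity. On the
negative side, Wu and Zhao \cite{WuZhao} proved mild ill-posedness for the
vorticity in $L^\infty$, and Jiu and Xie \cite{JX} showed that the solution map of
the inviscid resistive equations is not uniformly continuous. Both are short-time
phenomena and are compatible with stability in $H^s$. To our knowledge, the best
stability result for \eqref{eq:MHD} itself is at the level of $H^1$.

\begin{proposition}[\cite{LZ,CW,JW}]\label{prop:H1}
For all divergence-free $(u_0,b_0)\in H^1(\R^2)$, the system \eqref{eq:MHD} has a
global weak solution with $(u,b)\in C_tL^2$, $b\in L^2_{t,\mathrm{loc}}H^2$ and
\begin{equation}\label{eq:H1}
\|(u,b)(t)\|_{H^1}\le e^{C_*\|(u_0,b_0)\|_{L^2}^2}\,\|(u_0,b_0)\|_{H^1}
\qquad\text{for all }t,
\end{equation}
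where $C_*$ is an absolute constant.
\end{proposition}

A weak solution with these properties on some time interval will be called an
\emph{$H^1$ solution}. We say that the uniform field is \emph{stable from $H^s$ to
$H^\sigma$} if for each $\e'>0$ there is $\e>0$ such that all divergence-free data
of $H^s$-norm at most $\e$ admit a global $H^1$ solution whose $H^\sigma$-norm
never exceeds $\e'$. For $\sigma=s$ we speak of stability in $H^s$.

Our method comes from a different model in which an Euler equation is coupled to a
diffusive unknown. For the inviscid Oldroyd--B system, Misio{\l}ek, Wu and Yu
\cite{MWY} proved a Lipschitz estimate for the solution map that is uniform in
time. They add a cross term to the energy of the \emph{difference} of two
solutions, as Constantin, Wu, Zhao and Zhu \cite{CWZZ} had done for one solution
and in the tradition of Shizuta and Kawashima \cite{SK}. The effect is that the
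reference solutions enter Gronwall's inequality only through squares of their
norms. We use this effect to follow a flow of amplitude $\delta$ for a time
$\delta^{-2}$ instead of $\delta^{-1}$, which is long enough to see it grow.

\medskip
\noindent\textbf{Main results.}
The system \eqref{eq:MHD} is compatible with the reflection symmetry
\begin{equation}\label{eq:sym}
u_1,\ b_2\ \text{ odd in }x_1,\qquad u_2,\ b_1\ \text{ even in }x_1 .
\end{equation}
Our first theorem answers the stability question in the negative, even within
this class.

\begin{theorem}\label{thm:main}
Let $s>1$ and
\begin{equation}\label{eq:range}
\sigma>\frac{5s-2}{2s+1}.
\end{equation}
For every $M\ge1$ there is $C_M=C_M(s,\sigma)>0$ such that the following holds for
all $0<\e\le1$. There is a divergence-free $u_0\in C_c^\infty(\R^2)$ with
$\|u_0\|_{H^s}\le\e$ such that $(u_0,0)$ satisfies \eqref{eq:sym} and every $H^1$
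solution of \eqref{eq:MHD} on $[0,T]$ with data $(u_0,0)$ obeys
\[
\|u(T)\|_{H^\sigma}\ge M\e,\qquad T=C_M\,\e^{-4}.
\]
\end{theorem}

The right side of \eqref{eq:range} is larger than $1$ and smaller than both $s$
and $\frac52$. Since $M$ and $\e$ are independent, we obtain the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item For $s\ge1$, the uniform field is stable in $H^s(\R^2)$ if and only if $s=1$.
\item There is no $s$ for which it is stable from $H^s$ to $H^{5/2}$. More
precisely, there are data in $C_c^\infty(\R^2)$ tending to zero in every $H^s$
whose classical solutions $(u^n,b^n)$ satisfy
$\|(u^n,b^n)(t_n)\|_{H^{5/2}}\to\infty$ at some times $t_n$ within their lifespans.
\end{enumerate}
\end{corollary}

The second theorem shows that stability is restored in the class \eqref{eq:sym}
once the data are localized.

\begin{theorem}\label{thm:global}
Let $m\ge57$ be an integer. There are $\e_0,C>0$ such that, if $(u_0,b_0)$ is
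divergence-free, satisfies \eqref{eq:sym} and
\[
\|(u_0,b_0)\|_{H^m}+\bigl\||x|(u_0,b_0)\bigr\|_{L^1\cap L^2}\le\e\le\e_0,
\]
then \eqref{eq:MHD} has a unique solution in $C([0,\infty);H^m)$, and for all $t\ge0$
\begin{gather*}
\|(u,b)(t)\|_{H^m}^2+\int_0^t\bigl(\|\p_1u\|_{H^{m-1}}^2+\|\nabla b\|_{H^m}^2\bigr)dt'
\le C\e^2,\\
\|(u,b)(t)\|_{H^3}\le C\e\,(1+t)^{-9/16}.
\end{gather*}
\end{theorem}

\medskip
\noindent\textbf{Remarks on Theorems \ref{thm:main} and \ref{thm:global}.}

\smallskip
\noindent\emph{(a) The mechanism.}
A shear flow parallel to $e_1$ does not bend the field and is not damped. If its
shear rate is $\delta$, it turns a wave with wave vector proportional to
$(\delta,-1)$ into one with wave vector proportional to $(\delta,-1-\delta^2t)$.
By \eqref{eq:wave}, the total damping exponent of this wave is about
$\int_0^\infty\delta^2(1+\delta^2t)^{-2}dt=1$. Thus a fixed fraction of its
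vorticity reaches arbitrarily high frequencies. The shear must have length much
larger than $\delta^{-1}$ to last long enough, and this is compatible with a small
Sobolev norm.

\smallskip
\noindent\emph{(b) The role of localization.}
Theorem \ref{thm:main} with $s=\sigma=m$ shows that Theorem \ref{thm:global} is
false without the weighted norm. We know of no earlier global existence theorem
for classical solutions of \eqref{eq:MHD} with finite energy in the whole plane.
The value $57$ has not been optimized.

\smallskip
\noindent\emph{(c) What is not claimed.}
We prove growth and not blow-up. Global regularity for \eqref{eq:MHD} remains
open, even for general small data. We also do not decide stability for localized
data without the symmetry \eqref{eq:sym}.

\medskip
\noindent\textbf{Outline of the proofs.}
For stream functions of the form $\delta\Psi(\delta^2t,\delta x_1,x_2)$, the system
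formally reduces as $\delta\to0$ to the long-wave equation
\begin{equation}\label{eq:LW}
\Psi_{YY\tau}+\{\Psi,\Psi_{YY}\}+\Psi_{XX}=0,\qquad \{F,G\}=F_XG_Y-F_YG_X .
\end{equation}
We construct a periodic solution of \eqref{eq:LW} close to a shear flow carrying a
wave of Kelvin's type \cite{Kelvin}, and cut it off after many periods. This gives
an approximate solution of \eqref{eq:MHD} with velocity $U$. The use of shear to
produce growth is classical for the Euler equations (see \cite{Koch}), as is the
use of approximate solutions to prove instability \cite{Grenier}.

The main step is to control $w=u-U$. Its energy identity contains the term
$\int\p_2U_1\,w_1w_2$, whose coefficient has size $\delta$ and would lead to a
Gronwall factor $e^{C/\delta}$. We cancel it with the cross term
\[
\int_{\R^2}\bigl(kw_1+\tfrac12k^2\bigr),\qquad k=U_1(x_1,x_2)-U_1(x_1,x_2-\alpha),
\]
where $\alpha$ is the difference of the magnetic potentials. What remains is
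absorbed by the magnetic diffusion or has a coefficient of size $\delta^2$. Unlike
the cross term of \cite{MWY}, this one depends on the reference flow and is not
quadratic. The linearization of $w_1+k$ is a good unknown in the sense of Alinhac
\cite{Alinhac}, of the kind used by Liu, Xie and Yang \cite{LXY} for MHD boundary
layers. As in \cite{MWY}, low frequencies are handled by interpolation.

For Theorem \ref{thm:global}, a quadratic cross term reduces the $H^m$ bound to
the integrability in time of $\|\nabla u_2\|_{L^\infty}+\|(u,b)\|_{H^3}^2$. The
symmetry makes the forcing of the velocity vanish on the undamped line $\xi_1=0$,
and a weighted estimate turns this into the required decay.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} fixes notation and lists the inequalities we need.
Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section
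\ref{sec:main}, and Theorem \ref{thm:global} in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$,
and $\br{z}=(1+|z|^2)^{1/2}$. Let $\nabla^\perp=(-\p_2,\p_1)$,
$v^\perp=(-v_2,v_1)$, $\curl v=\p_1v_2-\p_2v_1$, $\omega=\curl u$ and $j=\curl b$.
The Leray projection is $\bbP=\nabla^\perp\Delta^{-1}\curl$, and
\begin{equation}\label{eq:lamb}
v\cdot\nabla v=\tfrac12\nabla|v|^2+(\curl v)\,v^\perp .
\end{equation}
For a symmetric matrix field $\sS$ we set
\begin{equation}\label{eq:R}
\RR\sS:=\Delta^{-1}\curl\dv\sS
=\Delta^{-1}\bigl[(\p_1^2-\p_2^2)\sS_{12}+\p_1\p_2(\sS_{22}-\sS_{11})\bigr].
\end{equation}
The operators $\Delta^{-1}\p_i\p_l$ are bounded on $L^q$ for $1<q<\infty$.

\begin{lemma}\label{lem:tools}
The following inequalities hold on $\R^2$.
\begin{enumerate}[(i)]
\item (Gagliardo--Nirenberg) $\|F\|_{L^q}\lesssim\|F\|^{2/q}\|\nabla F\|^{1-2/q}$
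for $2\le q<\infty$.
\item (Moser) If $|\gamma|+|\gamma'|\le n$, then
$\|\p^\gamma F\,\p^{\gamma'}G\|\lesssim\|F\|_{L^\infty}\|G\|_{H^n}
+\|G\|_{L^\infty}\|F\|_{H^n}$.
\item (Strips) If $F$ is supported in a horizontal strip of height $\ell$, then
\[
\|\Delta^{-1}\p_1\p_2F\|^2\lesssim\ell\,\|F\|\,\|\p_1F\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are classical. For (iii), the Cauchy--Schwarz inequality in
$x_2$ gives $\sup_{\xi_2}|\hat F|^2\lesssim\ell\int|\hat F|^2d\xi_2$ for almost
every $\xi_1$. Since $\int\xi_1^2|\xi|^{-2}d\xi_2=\pi|\xi_1|$, the left side is at
most $C\ell\int|\xi_1||\hat F|^2d\xi$.
\end{proof}

We recall why \eqref{eq:H1} holds. The terms $\p_1b$ and $\p_1u$ cancel in every
energy identity, so that $\|(u,b)(t)\|^2+2\int_0^t\|j\|^2=\|(u_0,b_0)\|^2$ and
\[
\tfrac12\tfrac{d}{dt}\|(\omega,j)\|^2+\|\nabla j\|^2
\lesssim\|\omega\|\,\|j\|_{L^4}^2\lesssim\|\omega\|\,\|j\|\,\|\nabla j\| .
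\]
Gronwall's inequality gives \eqref{eq:H1} for classical solutions and for viscous
approximations, and Proposition \ref{prop:H1} follows by compactness. We also use
the standard local theory: for $\sigma>2$, data in $H^\sigma$ have a unique maximal
solution in $C_tH^\sigma$, which keeps any higher Sobolev regularity and whose
$H^\sigma$-norm is unbounded if the lifespan is finite.

Finally, let $(u,b)$ be an $H^1$ solution with
$(u_0,b_0)=(\nabla^\perp\psi_0,\nabla^\perp a_0)$ and $\psi_0,a_0\in L^2$. Define
$\psi$ and $a$ from these initial values by
\begin{equation}\label{eq:pot}
\p_t\psi=b_2-\RR(u\otimes u-b\otimes b),\qquad \p_ta=j+u_2-(u_1b_2-u_2b_1).
\end{equation}
The right sides belong to $L^\infty_tL^2$. Applying $\nabla^\perp$ and comparing
with \eqref{eq:MHD} gives $u=\nabla^\perp\psi$ and $b=\nabla^\perp a$. In
particular $b_2=\p_1a$, $j=\Delta a$ and $u_1b_2-u_2b_1=u\cdot\nabla a$. On bounded
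time intervals, $\psi,a\in W^{1,\infty}_tL^2\cap L^\infty_tH^2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $(u,b)$ be an $H^1$ solution on $[0,T]$ with potentials $(\psi,a)$ as above.
Given $\tpsi,\ta\in C^1([0,T];H^3)$, put $U=\nabla^\perp\tpsi$ and
$B=\nabla^\perp\ta$, and define the residuals
\begin{equation}\label{eq:res}
f:=\p_t\tpsi-\p_1\ta+\RR(U\otimes U-B\otimes B),\qquad
g:=\p_t\ta+U\cdot\nabla\ta-\Delta\ta-U_2 .
\end{equation}
The differences are denoted by
\[
\phi=\psi-\tpsi,\qquad \alpha=a-\ta,\qquad w=\nabla^\perp\phi=u-U,\qquad
\beta=\nabla^\perp\alpha=b-B .
\]
For a parameter $0<\delta\le1$, their energy and dissipation are
\[
\EE:=\|(w,\beta)\|^2+\delta^2\|(\phi,\alpha)\|^2,\qquad
\DD:=\|\nabla\beta\|^2=\|\Delta\alpha\|^2 .
\]

\begin{proposition}\label{prop:diff}
For each $K\ge1$ there is $C_K\ge1$ with the following property. Suppose that
$T\le K\delta^{-2}$ and that, on $[0,T]$,
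\begin{gather}
|\p_t^i\p_1^l\p_2^n\tpsi|\le K\delta^{1+2i+l}\qquad(i\le1,\ l+n\le3),\label{eq:hyp1}\\
|B|\le K\delta,\qquad|\Delta\ta|\le K\delta^2,\qquad\|(w,\beta)\|_{H^1}\le K,\label{eq:hyp2}\\
\delta^{-2}\|\nabla f\|+\delta^{-1}\|(f,g)\|\le\rho,\qquad\EE(0)\le\rho^2 .\label{eq:hyp3}
\end{gather}
If $C_K\rho^2<\delta^{2/5}$, then $\EE\le C_K\rho^2$ on $[0,T]$.
\end{proposition}

The proof occupies the next two subsections, where implicit constants depend only
on $K$.

\subsection{The difference system and the Lyapunov functional}
Set $D_t=\p_t+u\cdot\nabla$ and
$\Sigma=u\otimes u-U\otimes U-b\otimes b+B\otimes B$. By \eqref{eq:pot} and
\eqref{eq:res},
\begin{equation}\label{eq:diffpot}
\p_t\phi=\p_1\alpha-\RR\Sigma-f,\qquad
D_t\alpha=w_2+\Gamma,\qquad \Gamma:=\Delta\alpha-w\cdot\nabla\ta-g .
\end{equation}
Applying $\nabla^\perp$ we get, with $\pi=-\Delta^{-1}\dv\dv\Sigma$,
\begin{equation}\label{eq:diff}
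\begin{cases}
D_tw+w\cdot\nabla U+\nabla\pi=\p_1\beta+b\cdot\nabla\beta+\beta\cdot\nabla B-\nabla^\perp f,\\
D_t\beta+w\cdot\nabla B=\Delta\beta+\p_1w+b\cdot\nabla w+\beta\cdot\nabla U-\nabla^\perp g .
\end{cases}
\end{equation}
Since $(w,\beta)\in L^\infty_tH^1\cap H^1_tH^{-1}$, we may test \eqref{eq:diff}
with $(w,\beta)$. We also test \eqref{eq:diffpot} with $\delta^2(\phi,\alpha)$.
Writing $h:=\p_2U_1$ for the shear, we obtain
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\EE+\DD+\delta^2\|\beta\|^2=-\int hw_1w_2+I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=\int\bigl[\p_1U_1(w_2^2-w_1^2)-\p_1U_2\,w_1w_2
+\Delta\ta\,(\beta_1w_2-\beta_2w_1)\bigr]-(\beta\cdot\nabla\beta,U),\\
I_2&=-(\nabla^\perp f,w)+(g,\Delta\alpha)-\delta^2(f,\phi)
-\delta^2(w\cdot\nabla\ta+g,\alpha),\\
I_3&=-\delta^2(\RR\Sigma,\phi).
\end{align*}

To remove the first term on the right of \eqref{eq:energy}, write
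$G^*(t,x):=G(t,x_1,x_2-\alpha(t,x))$ and
\[
k:=U_1-U_1^*,\qquad\text{so that}\qquad |k|\lesssim\delta\min\{1,|\alpha|\}.
\]
By \eqref{eq:diffpot}, $D_t(x_2-\alpha)=U_2-\Gamma$. The chain rule therefore gives
$D_tk=hw_2+r_1$, with
\[
r_1=h^*\Gamma+\bigl[\p_tU_1-(\p_tU_1)^*\bigr]+u_1\bigl[\p_1U_1-(\p_1U_1)^*\bigr]
+U_2\,[h-h^*].
\]
By \eqref{eq:lamb}, the first component of \eqref{eq:diff} can be written as
\[
D_tw_1=-hw_2+r_2-\p_1\Pi-\p_1\p_2\alpha,
\]
where
\[
r_2=-w_1\p_1U_1-(B_2+\beta_2)\Delta\alpha-\beta_2\Delta\ta+\p_2f,\qquad
\Pi=\pi-\tfrac12\bigl(|b|^2-|B|^2\bigr).
\]
As $k\in L^\infty_tH^1\cap H^1_tL^2$, these two equations yield
\begin{equation}\label{eq:cross}
\frac{d}{dt}\int\bigl(kw_1+\tfrac12k^2\bigr)=\int hw_1w_2+I_4+I_5+I_6,
\end{equation}
with
\[
I_4=(w_1+k,r_1)+(k,r_2),\qquad I_5=(\p_1k,\Pi),\qquad I_6=(\p_1k,\p_2\alpha).
\]
We define the Lyapunov functional
\[
\LL:=\EE+\int(2kw_1+k^2)=\|w+ke_1\|^2+\|\beta\|^2+\delta^2\|(\phi,\alpha)\|^2 .
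\]
Since $\|k\|\lesssim\delta\|\alpha\|$, we have $\EE\lesssim\LL\lesssim\EE$. Adding
\eqref{eq:energy} and \eqref{eq:cross},
\begin{equation}\label{eq:Lyap}
\frac12\frac{d}{dt}\LL+\DD\le\sum_{i=1}^6I_i .
\end{equation}

\subsection{Estimates of the remainders and Gronwall's inequality}
We show that, as long as $\EE\le\delta^{2/5}$, each $|I_i|$ is bounded by a
multiple of
\[
\QQ:=\delta\bigl(\EE^{1/2}+\rho\bigr)\bigl(\delta\EE^{1/2}+\DD^{1/2}\bigr).
\]

\smallskip\noindent\emph{The terms $I_1$, $I_2$, $I_4$.}
The coefficients in the integral in $I_1$ are $O(\delta^2)$, and $|U|\lesssim\delta$.
Hence $|I_1|\lesssim\delta^2\EE+\delta\EE^{1/2}\DD^{1/2}$. The bound
$|I_2|\lesssim\QQ$ follows from \eqref{eq:hyp2}, \eqref{eq:hyp3} and
$\delta\|(\phi,\alpha)\|\le\EE^{1/2}$. For $I_4$ we split $u_1=U_1+w_1$ and use
\eqref{eq:hyp1} to get
\[
|r_1|\lesssim\delta|\Gamma|+\delta^3|\alpha|+\delta^2|w|,\qquad
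\|r_1\|\lesssim\delta\bigl(\DD^{1/2}+\delta\EE^{1/2}+\delta\rho\bigr).
\]
In $(k,r_2)$ we use $|k|\lesssim\delta$ for the term $\beta_2\Delta\alpha$ and
$\|k\|\lesssim\EE^{1/2}$ for the others. This gives $|I_4|\lesssim\QQ$.

\smallskip\noindent\emph{The nonlocal terms $I_3$, $I_5$.}
Both $\RR\Sigma$ and $\Pi$ are obtained by applying operators bounded on $L^2$ and
$L^{12/11}$ to products of two kinds. Products of $(U,B)$ with $(w,\beta)$ have
$L^2$-norm $\lesssim\delta\EE^{1/2}$. By Lemma \ref{lem:tools}(i) and
\eqref{eq:hyp2}, products of $(w,\beta)$ with itself have $L^{12/11}$-norm bounded
by a multiple of
\[
\|(w,\beta)\|_{L^{24/11}}^2\lesssim\EE^{11/12}\le\delta^{1/6}\EE^{1/2}.
\]
They are tested against $v=\delta^2\phi$ or against
\begin{equation}\label{eq:d1k}
v=\p_1k=\p_1U_1-(\p_1U_1)^*+h^*\p_1\alpha .
\end{equation}
In both cases $|v|\lesssim\delta^2|(\phi,\alpha)|+\delta|\beta|$. Lemma
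\ref{lem:tools}(i) implies $\delta^{1/6}\|F\|_{L^{12}}\lesssim\delta\|F\|+\|\nabla F\|$,
and so
\[
\|v\|\lesssim\delta\EE^{1/2},\qquad
\delta^{1/6}\|v\|_{L^{12}}\lesssim\delta\bigl(\delta\EE^{1/2}+\DD^{1/2}\bigr).
\]
H\"older's inequality now gives $|I_3|+|I_5|\lesssim\QQ$.

\smallskip\noindent\emph{The term $I_6$.}
A direct estimate gives only $\delta\EE$, so we integrate by parts in $x_2$. For
any $G$,
\[
(\p_2G)^*=\p_2(G^*)+(\p_2G)^*\p_2\alpha .
\]
We use this in \eqref{eq:d1k} with $G=U_2$, recalling that $\p_1U_1=-\p_2U_2$, and
with $G=U_1$. The result is
\[
I_6=\int\Bigl[(U_2-U_2^*)\,\p_2^2\alpha+(\p_2U_2)^*(\p_2\alpha)^2
-U_1^*\,\p_2(\p_1\alpha\,\p_2\alpha)+h^*\p_1\alpha\,(\p_2\alpha)^2\Bigr].
\]
Therefore
\[
|I_6|\lesssim\delta^2\|\alpha\|\DD^{1/2}+\delta^2\EE+\delta\EE^{1/2}\DD^{1/2}
+\delta\|\beta\|_{L^3}^3\lesssim\QQ,
\]
because $\|\beta\|_{L^3}^3\lesssim\EE\DD^{1/2}$ and $\EE\le1$.

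\smallskip\noindent\emph{Conclusion.}
By Young's inequality, \eqref{eq:Lyap} becomes
$\frac{d}{dt}\LL\lesssim\delta^2(\LL+\rho^2)$. Since $\delta^2T\le K$, we get
$\EE\le C_K\rho^2$ for as long as $\EE\le\delta^{2/5}$. The function $\EE$ is
continuous, so Proposition \ref{prop:diff} follows. \qed

\subsection{A sheared wave for the long-wave equation}
Let $\T=\R/2\pi\mathbb Z$. Fix an odd function $S\in C^\infty(\T)$ with $S'(Y)=-Y$
on $[1,2]$, and a real function $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$.

\begin{proposition}\label{prop:profile}
There is $L_0$ with the following property. Let $L\ge L_0$ be an integer,
$\Lambda>1$ and $\eta=\Lambda^{-3/2}$. Then \eqref{eq:LW} has a solution
$\Psi\in C^1([0,\Lambda-1];H^7(\T^2))$, odd in $Y$, such that
\begin{gather}
\Psi(0,X,Y)=S(Y)+e\,\eta L^{-2}\chi(Y)\cos\bigl(L(X-Y)\bigr)
\qquad(0\le Y\le\pi),\label{eq:Psi0}\\
-\int_{\T^2}\Psi_{YY}(\Lambda-1)\,\Theta\ge\eta .\label{eq:corr}
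\end{gather}
Here $\Theta$ is the function on $\T^2$ equal to $\chi(Y)\cos(L(X-\Lambda Y))$ for
$0\le Y\le2\pi$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:LW} keeps its form if we pass to the variables $t=1+\tau$,
$x=LX$, $y=LY$ and multiply the unknown by $L^2$. In this proof we work with
$t\in[1,\Lambda]$, $x\in\T$ and $y\in\R/2\pi L\mathbb Z$. Constants are independent
of $L$ and $\Lambda$.

\smallskip\noindent\emph{The ansatz.}
We look for a solution $L^2S(y/L)+W+\varphi$, odd in $y$, with $\varphi(1)=0$ and
\[
W=\eta\,c(t)\,\chi(y/L)\cos\theta\quad(0\le y\le\pi L),\qquad
\theta=x-ty,\qquad c(t)=t^{-2}e^{1/t}.
\]
The shear velocity $V(y)=-LS'(y/L)$ satisfies $|V^{(n)}|\lesssim L^{1-n}$, and
$V=y$ on $[L,2L]$. On that interval,
\[
W_{yy}=-t^2W+W_1,\qquad
W_1=\eta c\,\bigl(2tL^{-1}\chi'\sin\theta+L^{-2}\chi''\cos\theta\bigr).
\]
Since $(\p_t+y\p_x)\theta=0$ and $(t^2c)'=-c$, the function $\zeta=\varphi_{yy}$
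must solve
\begin{equation}\label{eq:zeta}
\zeta_t+V\zeta_x-V''\varphi_x+\{W,\zeta\}+\{\varphi,W_{yy}\}+\{\varphi,\zeta\}
+\varphi_{xx}=-R,
\end{equation}
where $R=(\p_t+V\p_x)W_1+\{W,W_1\}$ and $W_1$ is extended oddly.

Let $Z=(\p_x,\Lambda^{-1}\p_y)$ and $|F|_n^2=\sum_{|\gamma|\le n}\|Z^\gamma F\|^2$.
We write $|F|_*=|F|_{10}$ and $(\cdot,\cdot)_*$ for its inner product. Rescaling
$y$ in the usual Sobolev product estimate gives
\begin{equation}\label{eq:alg}
\|Z^\gamma F\,Z^{\gamma'}G\|\lesssim\Lambda^{1/2}|F|_n|G|_n
\qquad(|\gamma|+|\gamma'|\le n,\ n\ge2).
\end{equation}
If $\bar F$ denotes the mean in $x$, then $|F-\bar F|_*\le|F_x|_*$. Because
$t\le\Lambda$,
\begin{equation}\label{eq:W}
\|Z^\gamma\p_y^nW\|_{L^\infty}\lesssim\eta\,t^{n-2}.
\end{equation}
The bracket is unchanged in the coordinates $(\theta,y)$. Thus $R$, $W_xW_1$ and
their $Z$-derivatives are $O(\eta L^{-1}t^{-2})$. Moreover
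$\bar R=\p_y\overline{W_xW_1}$. Setting
\[
E=|\zeta|_*^2+|\varphi_y|_*^2,\qquad D=|\varphi_{xy}|_*^2+|\varphi_x|_*^2,
\]
and recalling that the domain has area $4\pi^2L$, we conclude that
\begin{equation}\label{eq:Rest}
|(R,\zeta)_*|+|(R,\varphi)_*|\lesssim\eta L^{-1/2}t^{-2}\bigl(E^{1/2}+D^{1/2}\bigr).
\end{equation}
Assume for the moment that $E\le\eta^2=\Lambda^{-3}$, and put
\[
P:=(\Lambda^{-1}+t^{-2})E+\Lambda^{-1/2}E^{1/2}D^{1/2}+L^{-1}D
+\eta L^{-1/2}t^{-2}\bigl(E^{1/2}+D^{1/2}\bigr).
\]

\smallskip\noindent\emph{The vorticity estimate.}
We pair \eqref{eq:zeta} with $\zeta$ in $(\cdot,\cdot)_*$. The transport terms in
which all of $Z^\gamma$ falls on $\zeta$ vanish. By \eqref{eq:W} and
$\p_y=\Lambda Z_2$,
\begin{gather*}
|(V\zeta_x,\zeta)_*|\lesssim\Lambda^{-1}E,\qquad
|(\{W,\zeta\},\zeta)_*|\lesssim\eta\Lambda t^{-2}E,\\
|(\{\varphi,W_{yy}\},\zeta)_*|\lesssim\eta\Lambda D^{1/2}E^{1/2}+\eta E .
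\end{gather*}
Since $V''\varphi_x$ has zero mean in $x$,
\[
|(V''\varphi_x,\zeta)_*|=|(\p_y(V''\varphi_x),\varphi_y-\bar\varphi_y)_*|
\lesssim L^{-1}D .
\]
The commutator coming from $\{\varphi,\zeta\}$ is a sum of products
\[
\Lambda\,Z^\gamma\varphi_x\,Z^{\gamma'}Z_2\zeta\quad\text{and}\quad
Z^\gamma\varphi_y\,Z^{\gamma'}\zeta_x,\qquad
|\gamma|\ge1,\quad|\gamma|+|\gamma'|\le10 .
\]
In the first product, at least one of $\varphi_x$ and $\zeta$ carries fewer than
ten derivatives. The one-dimensional Sobolev inequalities give
\[
\|FG\|\lesssim\|(F,F_x,F_y,F_{xy})\|\,\|G\|,\qquad
\|FG\|\lesssim\|(F,F_y)\|\,\|(G,G_x)\|,
\]
so this product has norm $\lesssim\Lambda D^{1/2}E^{1/2}$. For the second we use
$Z\varphi_y=(\varphi_{xy},\Lambda^{-1}\zeta)$ and \eqref{eq:alg} with $n=9$. Its
norm is $\lesssim\Lambda^{1/2}(D^{1/2}+\Lambda^{-1}E^{1/2})E^{1/2}$. As
$E^{1/2}\le\eta=\Lambda^{-3/2}$, these bounds and \eqref{eq:Rest} give
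\begin{equation}\label{eq:vort}
\tfrac12\tfrac{d}{dt}|\zeta|_*^2+|\varphi_{xy}|_*^2\lesssim P .
\end{equation}

\smallskip\noindent\emph{The velocity estimate.}
Next we pair \eqref{eq:zeta} with $-\varphi$. The shear terms equal
$\p_y(V\varphi_{xy}-V'\varphi_x)$ and contribute at most
$C\Lambda^{-1}E+C|\varphi_x|_*|\varphi_{xy}|_*$, since $V'\varphi_x$ has zero mean
in $x$. From $\{F,G\}=\p_y(F_xG)-\p_x(F_yG)$ we get
\[
|(\{F,G\},\varphi)_*|\le|F_xG|_*|\varphi_y|_*+|F_yG|_*|\varphi_x|_* .
\]
By \eqref{eq:alg} and \eqref{eq:W}, the three brackets contribute at most a
multiple of $\eta E+\eta E^{1/2}D^{1/2}+\Lambda^{1/2}ED^{1/2}$. After Young's
inequality,
\begin{equation}\label{eq:vel}
\tfrac12\tfrac{d}{dt}|\varphi_y|_*^2+\tfrac12|\varphi_x|_*^2
\lesssim|\varphi_{xy}|_*^2+P .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Add to \eqref{eq:vort} a small fixed multiple $\kappa$ of \eqref{eq:vel}. For $L$
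large, all occurrences of $D$ in $P$ can be absorbed. Then
$\tilde E=|\zeta|_*^2+\kappa|\varphi_y|_*^2$ satisfies
\[
\tilde E'\lesssim(\Lambda^{-1}+t^{-2})\tilde E+\eta^2L^{-1}t^{-2},\qquad\tilde E(1)=0 .
\]
Hence $E\le C\eta^2/L$ on $[1,\Lambda]$, which improves the assumption
$E\le\eta^2$ if $L_0$ is large.

These estimates apply without change to the Galerkin approximations of
\eqref{eq:zeta} by trigonometric polynomials odd in $y$, on which $\p_y^2$ is
invertible. For fixed $L$ and $\Lambda$ they bound $\varphi,\zeta$ in
$L^\infty_tH^{10}\cap W^{1,\infty}_tH^8$. A subsequence converges in $C_tH^9$ to a
solution, which lies in $C^1_tH^7$ by the equation. Finally, the left side of
\eqref{eq:corr} equals
\[
\frac1L\iint\bigl(t^2W-W_1-\zeta\bigr)\,\chi(y/L)\cos\theta\,dx\,dy\,\Big|_{t=\Lambda}
=\pi e^{1/\Lambda}\eta+O(\eta/L),
\]
and this is at least $\eta$ for large $L$.
\end{proof}

\subsection{The approximate solution}\label{sub:approx}
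Fix $\Psi$ as in Proposition \ref{prop:profile}. In this subsection implicit
constants may depend on $L$ and $\Lambda$, but on no other parameter. Let $A$ be
the periodic solution of $A_{YY}=-\Psi_X$ that is odd in $Y$. Let $Q(\tau,X)$ be the
periodic solution with zero mean of
$Q_{XX}=\p_X\frac1{2\pi}\int_\T\Psi_Y^2\,dY$. Then
\begin{equation}\label{eq:LWmom}
\Psi_{Y\tau}+\{\Psi,\Psi_Y\}-A_{XY}+Q_{XX}=0 .
\end{equation}
Indeed, the left side is independent of $Y$ by \eqref{eq:LW}, and its mean in $Y$
vanishes by the choice of $Q$.

Let $\ell\ge1$ be an integer and let $\delta>0$ satisfy
\[
N:=\delta^{1/2}\ell\le1 .
\]
Choose $\vartheta\in C_c^\infty(\R^2)$ equal to $1$ on the square
$[2\pi,2\pi(\ell+1)]^2$, supported within distance $1$ of it, and with derivatives
bounded independently of $\ell$. For a periodic function $G(\tau,X,Y)$ put
\[
[G]_\pm(t,x):=(\vartheta G)(\delta^2t,\delta x_1,x_2)
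\pm(\vartheta G)(\delta^2t,-\delta x_1,x_2).
\]
The two terms have disjoint supports. On $[0,T]$, with $T=(\Lambda-1)\delta^{-2}$,
define
\[
\tpsi=\delta[\Psi]_-,\qquad
\ta=\delta^2[A]_+-\delta\,\Delta^{-1}\p_1\p_2[Q]_- .
\]
With $q=\delta\,\p_1[Q]_-$ and $B^0=\delta^2\nabla^\perp[A]_+$ we have
\[
B=B^0+\bbP(qe_1),\qquad\Delta\ta=\delta^2\Delta[A]_+-\p_2q .
\]

We call \emph{core} the set where $(\delta|x_1|,x_2)$ lies in the above square, and
\emph{edge} the rest of the support of $\vartheta(\delta|x_1|,x_2)$. Their areas are
$O(\ell^2/\delta)$ and $O(\ell/\delta)$. So a function of size $O(\delta^n)$ has
$L^2$-norm $O(\delta^{n-1}N)$ on the core and $O(\delta^{n-1}\sqrt{\delta\ell})$ on
the edge. Note that $\delta N\le\sqrt{\delta\ell}\le N$. On $[G]_\pm$, each $\p_1$
gains a factor $\delta$ and each $\p_t$ a factor $\delta^2$. This gives
\eqref{eq:hyp1}, as well as
\begin{equation}\label{eq:sizes}
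\begin{gathered}
\|U\|_{H^1}+\|\ta\|\lesssim N,\qquad\|\p_t\ta\|\lesssim\delta^2N,\\
\|B\|_{L^\infty}\lesssim\|B\|_{H^2}\lesssim\delta N,\qquad|\Delta\ta|\lesssim\delta^2 .
\end{gathered}
\end{equation}
We now estimate the residuals \eqref{eq:res}. By parity, pointwise statements need
only be checked for $x_1>0$.

\smallskip\noindent\emph{The residual $g$.}
In the core $\p_2q=0$, so $\Delta\ta+U_2=\delta^4A_{XX}$ there. On the edge this
quantity is $O(\delta^2)$. By \eqref{eq:sizes},
$\|\p_t\ta+U\cdot\nabla\ta\|\lesssim\delta^2N$. Hence
$\|g\|\lesssim\delta\sqrt{\delta\ell}$.

\smallskip\noindent\emph{The residual $\nabla f$.}
By \eqref{eq:lamb},
\[
\nabla^\perp f=\bbP\bigl(\p_tU+U\cdot\nabla U-\p_1B^0-\p_1q\,e_1\bigr)
-\bbP\bigl(\Delta\ta\,B^\perp\bigr).
\]
The last term has norm $O(\delta^3N)$. The vector in the first parentheses has
second component $O(\delta^4)$. Its first component is $O(\delta^3)$ on the edge,
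and in the core it is $-\delta^3$ times the left side of \eqref{eq:LWmom}, which is
zero. Hence $\|\nabla f\|\lesssim\delta^2\sqrt{\delta\ell}$.

\smallskip\noindent\emph{The residual $f$.}
By \eqref{eq:R}, $f$ differs from $\Delta^{-1}\p_1\p_2(q-U_1^2)$ by terms of norm
$O(\delta^2N)$. The function $q-U_1^2$ is supported in a horizontal strip of height
$O(\ell)$. Its norm is $O(\delta N)$ and that of its $x_1$-derivative is
$O(\delta^2N)$. Lemma \ref{lem:tools}(iii) gives $\|f\|\lesssim\delta\sqrt{\delta\ell}$.

\smallskip
Take $u_0=U(0)$ and $b_0=0$. These data are smooth and compactly supported by
\eqref{eq:Psi0}, and they satisfy \eqref{eq:sym}. Let $(u,b)$ be any $H^1$ solution
on $[0,T]$ with these data, and let $\psi_0=\tpsi(0)$, $a_0=0$. By \eqref{eq:H1} and
\eqref{eq:sizes}, we have \eqref{eq:hyp2} and $\EE(0)\lesssim\delta^2N^2$. Thus
\eqref{eq:hyp3} holds with $\rho^2=C\delta\ell\le C\delta^{1/2}$. Since
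$\delta\le\ell^{-2}$, the condition $C_K\rho^2<\delta^{2/5}$ holds for all large
$\ell$, uniformly in $N\le1$. Proposition \ref{prop:diff} yields
\begin{equation}\label{eq:close}
\|u(T)-U(T)\|\lesssim\sqrt{\delta\ell}=N\ell^{-1/2}.
\end{equation}

\subsection{Choice of $L$, $\ell$ and $\delta$}
Set $\Lambda=L^{2(s-1)/3}$, so that $\eta=L^{1-s}$. Below, $C_0,C_1\ge1$ depend only
on $s$ and $\sigma$.

For each integer $n\ge0$, the two terms of \eqref{eq:Psi0} contribute at most
$C_nN$ and $C_nN\eta L^{n-2}$ to $\|\tpsi(0)\|_{H^n}$, with $C_n$ depending only
on $n$. Interpolating each of them at the index $s+1$,
\begin{equation}\label{eq:upper}
\|u_0\|_{H^s}\le C_0N .
\end{equation}

For the lower bound we test against $\Phi=\delta[\Theta]_-$. The core consists of
$2\ell^2$ period cells, so
\[
(U_1(T),\p_2\Phi)=(\p_2^2\tpsi(T),\Phi)
=2N^2\int_{\T^2}\Psi_{YY}(\Lambda-1)\,\Theta+O(N^2/\ell).
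\]
Also $\|\p_2\Phi\|=O(N)$, with constants depending on $L$. By \eqref{eq:corr} and
\eqref{eq:close}, there is $\ell_0(L)$ such that
\[
|(u_1(T),\p_2\Phi)|\ge\eta N^2\qquad\text{for }\ell\ge\ell_0(L),\ N\le1 .
\]
On the other hand, $\Phi=\operatorname{Re}(e^{-iL\Lambda x_2}\Phi_0)$, where
$\|\p_2^n\Phi_0\|\le C_nN$ with $C_n$ independent of $L$. Peetre's inequality
$\br{\xi_2}^{-1}\le\sqrt2\,(L\Lambda)^{-1}\br{\xi_2+L\Lambda}$ and $\sigma>1$ give
\[
\|\p_2\Phi\|_{H^{-\sigma}}\le\|\Phi\|_{H^{1-\sigma}}\le C_1(L\Lambda)^{1-\sigma}N .
\]
By duality,
\begin{equation}\label{eq:lower}
\|u(T)\|_{H^\sigma}\ge C_1^{-1}\eta\,(L\Lambda)^{\sigma-1}N=C_1^{-1}L^{d}N,\qquad
d=\tfrac13(2s+1)(\sigma-1)-(s-1).
\end{equation}
Condition \eqref{eq:range} says exactly that $d>0$. Given $M$, choose an integer
$L\ge\max\{2,L_0\}$ with $L^d\ge C_0C_1M$, and then an integer $\ell\ge\ell_0(L)$.
Given $\e\le1$, put $N=\e/C_0$ and $\delta=(N/\ell)^2$. Then
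\[
T=(\Lambda-1)(C_0\ell)^4\,\e^{-4},
\]
and \eqref{eq:upper} and \eqref{eq:lower} are the two assertions of Theorem
\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Stability in $H^1$ is Proposition \ref{prop:H1}. For $s>1$, apply Theorem
\ref{thm:main} with $\sigma=s$ and $M=1/\e$. This proves (i).

For (ii), take $s=n\ge3$, $\sigma=\frac52$, $\e=1/n$ and $M=n^2$. If the classical
solution exists on $[0,T]$, it is an $H^1$ solution and $\|u(T)\|_{H^{5/2}}\ge n$.
Otherwise its $H^{5/2}$-norm is unbounded on its lifespan and so exceeds $n$ at an
earlier time.
\end{proof}

\begin{remark}[The range of $\sigma$]
The restriction \eqref{eq:range} comes from the relation $\eta^2\Lambda^3=1$ in
Proposition \ref{prop:profile}. We need this relation because the term
$\varphi_xW_{yyy}$ in \eqref{eq:zeta} produces the Gronwall coefficient
$(\eta\Lambda)^2$ on an interval of length $\Lambda$. Section \ref{sub:approx} applies
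to any sufficiently smooth periodic solution of \eqref{eq:LW} that is odd in $Y$,
so control of \eqref{eq:LW} over longer times would widen the range. We do not know
whether instability holds for all pairs $s>\sigma>1$.
\end{remark}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

Let $(u,b)$ be the maximal $H^m$ solution. By uniqueness it satisfies
\eqref{eq:sym} at all times. Implicit constants in this section depend only on $m$.

\subsection{The energy inequality}
Here $\|F\|_{H^n}^2=\sum_{|\gamma|\le n}\|\p^\gamma F\|^2$. Put
\[
E=\|(u,b)\|_{H^m}^2,\qquad Y=\|\p_1u\|_{H^{m-1}}^2,\qquad
Z=\|\nabla b\|_{H^m}^2,\qquad G=\|(u,b)\|_{H^3}.
\]
Note that $\p_1u=\nabla^\perp u_2$. In the $H^m$ energy identity only the commutators
of $\p^\gamma$, $1\le|\gamma|\le m$, with $u\cdot\nabla$ and $b\cdot\nabla$ survive.
By Lemma \ref{lem:tools}(ii), the terms containing $b$ are
$\lesssim GE^{1/2}Z^{1/2}$. The commutator $[\p^\gamma,u\cdot\nabla]u$ is a
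combination of
\[
\p^{\gamma'}u_1\,\p^{\gamma-\gamma'}\p_1u+\p^{\gamma'}u_2\,\p^{\gamma-\gamma'}\p_2u,
\qquad|\gamma'|\ge1 .
\]
Each product consists of a derivative of $\nabla u$ and a derivative of $\nabla u_2$,
of total order at most $m-1$. The same lemma therefore gives
\[
\tfrac12E'+Z\lesssim\|\nabla u_2\|_{L^\infty}E+GE^{1/2}(Y+Z)^{1/2}.
\]
From \eqref{eq:MHD} we also have
\[
\tfrac{d}{dt}(\p_1u,b)_{H^{m-1}}=Y+(\p_1u,\Delta b)_{H^{m-1}}-\|\p_1b\|_{H^{m-1}}^2
+O\bigl(GE^{1/2}(Y+Z)^{1/2}\bigr).
\]
The functional $\LL_m=E-\frac12(\p_1u,b)_{H^{m-1}}$ lies between $\frac34E$ and
$\frac54E$. Using $\|\Delta b\|_{H^{m-1}}^2\le2Z$ and Young's inequality, we obtain
\begin{equation}\label{eq:Lm}
\LL_m'+\tfrac18(Y+Z)\lesssim
\bigl(\|\nabla u_2\|_{L^\infty}+\|(u,b)\|_{H^3}^2\bigr)\LL_m .
\end{equation}

\subsection{Decay in weak norms}
Let $v=(\hat\omega,\hat\jmath)/|\xi|$, so that $|v_1|=|\hat u|$, $|v_2|=|\hat b|$
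and $|\hat u_2|=|\xi_1||v_1|/|\xi|$. With $\sS=u\otimes u-b\otimes b$,
\[
\p_tv_1=i\xi_1v_2+n_1,\qquad\p_tv_2=i\xi_1v_1-|\xi|^2v_2+n_2,
\]
where $|n_1|=|\xi||\widehat{\RR\sS}|$ and $|n_2|\lesssim|\xi|\,\|u\|\,\|b\|$. Define
\[
\lambda=\min\{|\xi|,|\xi_1|/|\xi|\},\qquad r=\lambda/|\xi|\le1,\qquad
\varsigma=\lambda\br\xi+|\xi||\xi_1|^{3/4}.
\]

For the homogeneous system, consider
$H=|v|^2-\frac{\lambda^2}{2\xi_1^2}\operatorname{Re}(i\xi_1v_1\bar v_2)$. Since
$\lambda^2\le|\xi_1|$, it lies between $\frac34|v|^2$ and $\frac54|v|^2$, and
\[
H'\le-2|\xi|^2|v_2|^2-\tfrac{\lambda^2}2\bigl(|v_1|^2-|v_2|^2\bigr)
+\tfrac12\lambda|\xi||v_1||v_2|\le-\tfrac{\lambda^2}5H .
\]
So the solution matrix $\mathsf G(t,\xi)$, which is symmetric, is
$O(e^{-\lambda^2t/10})$. Where $r<1$ we have $r=|\xi_1|/|\xi|^2$, and Duhamel's
formula for the second equation improves this successively to
\begin{equation}\label{eq:G}
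|\mathsf G_{12}|=|\mathsf G_{21}|\lesssim re^{-\lambda^2t/10},\qquad
|\mathsf G_{22}|\lesssim r^2e^{-\lambda^2t/10}+e^{-|\xi|^2t}.
\end{equation}

The symmetry enters through the fact that $\sS_{12}$ is odd in $x_1$, which gives
$|\hat\sS_{12}|\lesssim|\xi_1|^{3/4}\||x_1|^{3/4}\sS_{12}\|_{L^1}$. By \eqref{eq:R}
and $|\xi_1|\le\lambda\br\xi$,
\[
|n_1|+r|n_2|\lesssim\varsigma\,\mathcal N,\qquad|n_2|\lesssim|\xi|\,\mathcal N,\qquad
\mathcal N:=\|(u,b)\|^2+\bigl\||x_1|^{3/4}\sS_{12}\bigr\|_{L^1}.
\]
The data obey the same bounds with $\e$ in place of $\mathcal N$. Indeed, $\hat u_0$
and $\hat b_0$ are Lipschitz with constant $O(\e)$. The divergence condition forces
$\hat b_0(0)=0$ and $\hat u_{0,2}(0,\xi_2)=0$, while $\hat u_{0,1}(0,\xi_2)=0$ by
oddness.

Thus each of $|\hat u|$, $|\hat u_2|$ and $|\hat b|$ is bounded by a multiple of
\[
\e\,\mathsf K(t,\xi)+\int_0^t\mathsf K(t-t',\xi)\,\mathcal N(t')\,dt' ,
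\]
where the kernel $\mathsf K$ is, respectively,
\[
\varsigma e^{-\lambda^2t/10},\qquad\frac{|\xi_1|}{|\xi|}\varsigma e^{-\lambda^2t/10},
\qquad r\varsigma e^{-\lambda^2t/10}+|\xi|e^{-|\xi|^2t}.
\]
Where $\lambda=|\xi|$ we have $|\xi|\le1$, and all three kernels are
$\lesssim\mathsf K_0:=|\xi|e^{-|\xi|^2t/10}$. Elsewhere $\lambda=|\cos\theta|\le|\xi|$,
with $\theta$ the polar angle of $\xi$. There the first kernel is
$\lesssim\mathsf K_{3/4}$ and the other two are $\lesssim\mathsf K_{7/4}+\mathsf K_0$,
where
\[
\mathsf K_\gamma:=\bigl(\br\xi^{7/4}+|\xi|^{-3/4}\bigr)|\cos\theta|^\gamma
e^{-t\cos^2\theta/10}\qquad(\gamma>0).
\]
Integration in polar coordinates gives
\[
\|\br\xi^{-3}\mathsf K_\gamma\|\lesssim\br t^{-\frac\gamma2-\frac14},\qquad
\|\br\xi^{-3}\mathsf K_0\|\lesssim\br t^{-1},\qquad
\|\br\xi^{-4}|\xi|\mathsf K_0\|\lesssim\br t^{-3/2}.
\]
Moreover $\int_0^t\br{t-t'}^{-\gamma}\br{t'}^{-9/8}dt'\lesssim\br t^{-\gamma}$ for
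$0<\gamma\le\frac98$. Consequently the quantity
\[
\mathcal W(t):=\br t^{5/8}\|(u,b)\|_{H^{-3}}+\br t\,\|(u_2,b)\|_{H^{-3}}
+\br t^{9/8}\|\nabla(u_2,b)\|_{H^{-4}}
\]
satisfies
\begin{equation}\label{eq:Wbound}
\mathcal W(t)\lesssim\e+\sup_{t'\le t}\br{t'}^{9/8}\mathcal N(t').
\end{equation}

\subsection{The weighted estimate and the choice of $\e_0$}
Let $T$ be smaller than the lifespan, and suppose that
\[
\mathcal M:=\e+\sup_{t\le T}\bigl(\mathcal W(t)+\|(u,b)(t)\|_{H^m}\bigr)\le1 .
\]
Since $\frac{m-3}{m+3}\ge\frac9{10}$, interpolation gives
\begin{equation}\label{eq:decay}
\|(u,b)\|_{H^3}\lesssim\mathcal M\br t^{-9/16},\qquad
\|\nabla(u_2,b)\|_{H^2}\lesssim\mathcal M\br t^{-81/80}.
\end{equation}
Separating the frequencies $|\xi|\le1$ and $|\xi|>1$, we also get
$\|(u_2,b)\|\lesssim\mathcal M\br t^{-1}$.

The energy density $\mathsf e=\frac12(|u|^2+|b|^2)$ satisfies
\[
\p_t\mathsf e+\dv\bigl[(\mathsf e+p)u-(u\cdot b)(e_1+b)\bigr]
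=\tfrac12\Delta|b|^2-|\nabla b|^2,\qquad\|p\|\lesssim\|(u,b)\|_{L^4}^2 .
\]
Multiply by $\varpi^2$, where $\varpi=R\tanh(x_1/R)$. The functions $\varpi'$ and
$(\varpi^2)''$ are bounded uniformly in $R$. Hence $z=\|\varpi(u,b)\|$ obeys
\[
(z^2)'\lesssim\|b\|^2+z\bigl(\|b\|+\|(u,b)\|_{L^4}^2\bigr)
\lesssim\mathcal M\br t^{-1}(\mathcal M+z).
\]
Integrating and letting $R\to\infty$, we find
$\|x_1(u,b)\|\lesssim\mathcal M\log(2+t)$. Since $|\sS_{12}|\le|(u,b)|\,|(u_2,b)|$,
H\"older's inequality gives
\begin{align*}
\bigl\||x_1|^{3/4}\sS_{12}\bigr\|_{L^1}
&\le\|x_1(u,b)\|^{3/4}\,\|(u,b)\|^{1/4}\,\|(u_2,b)\|\\
&\lesssim\mathcal M^2\br t^{-1-9/64}\log^{3/4}(2+t).
\end{align*}
With \eqref{eq:decay}, this shows that $\mathcal N\lesssim\mathcal M^2\br t^{-9/8}$.
So $\mathcal W\lesssim\e+\mathcal M^2$ by \eqref{eq:Wbound}.

By \eqref{eq:decay} again, the coefficient in \eqref{eq:Lm} has integral $O(1)$ over
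$[0,T]$. Therefore
\begin{equation}\label{eq:top}
\sup_{t\le T}E+\int_0^T(Y+Z)\,dt\lesssim\e^2 .
\end{equation}
We have proved that $\mathcal M\le1$ implies $\mathcal M\le C(\e+\mathcal M^2)$. As
$\mathcal M$ is continuous in $T$ and is $O(\e)$ at $T=0$, it stays $O(\e)$ on the
whole lifespan if $\e_0$ is small. The solution is then global, and
\eqref{eq:top} and \eqref{eq:decay} are the stated bounds. \qed

\end{document}
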